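\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\df}{{\rm d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Cauchy graphs and Randers metrics]{Cauchy graphs and the causal
correspondence\\ between stationary spacetimes and Randers metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caponio, Javaloyes and S\'anchez determined the causal properties of a
standard stationary spacetime $\R\times S$ from its Fermat metric, a Randers
metric on $S$. We give an elementary proof of their theorem, which needs
no lightlike geodesics, no limit curves and no previous theorem of Causality.
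Let $D^+$ and $D^-$ be the Fermat distances from and to a fixed point.

(1) For stationary spacetimes: the graph of a function $u$ is a Cauchy
hypersurface if and only if $u$ is $1$-Lipschitz and both $D^+-u$ and $D^-+u$
are proper. The characterization of global hyperbolicity follows by adding
these two functions and by taking $u=(D^+-D^-)/2$. That of Cauchy slices is
the case of constant $u$.

(2) For Randers metrics: smoothing the same $u$, as Matveev did, recovers the
existence of a complete metric with the same pregeodesics when the
symmetrized closed balls are compact.
\end{abstract}

\maketitle

\section{Introduction}

The light cones of a standard stationary spacetime are encoded in a
non-reversible Finsler metric on space, the Fermat metric of \cite{CJM}.
Caponio, Javaloyes and S\'anchez \cite{CJS} showed that the global causal
properties of the spacetime are metric properties of this Finsler manifold.
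The aim of this note is to prove their theorem from the triangle inequality,
local compactness and the textbook properties of the Finslerian distance.

\subsection{The correspondence}
Let $S$ be a connected manifold with a Riemannian metric $g_0$, a $1$-form
$\omega$ and a positive function $\beta$, all of them smooth. The associated
{\em standard stationary spacetime} is $M=\R\times S$ with the metric
\begin{equation}\label{standard}
g\big((\tau,v),(\tau,v)\big)=-\beta\tau^2+2\omega(v)\tau+g_0(v,v),
\end{equation}
time-oriented by $\partial_t$. Its {\em Fermat metric} is
\begin{equation}\label{fermat}
F(v)=\frac{\omega(v)}{\beta}
+\sqrt{\frac{g_0(v,v)}{\beta}+\frac{\omega(v)^2}{\beta^2}},\qquad v\in TS.
\end{equation}
The main result of \cite{CJS}, contained in Th.~4.3 and 4.4 there, states that
$M$ is causally continuous and that:
\begin{itemize}
\item[(A)] $M$ is causally simple iff $(S,F)$ is convex;
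\item[(B)] $M$ is globally hyperbolic iff the symmetrized closed balls of $F$
are compact;
\item[(C)] a slice $\{t_0\}\times S$ is a Cauchy hypersurface iff $F$ is
forward and backward complete.
\end{itemize}
We prove all of this in Th.~\ref{main}, with both usual definitions of global
hyperbolicity. We also derive the Finslerian application
\cite[Th.~5.10]{CJS} (Cor.~\ref{completion}). The results of \cite{CJS} on
multiplicity of geodesics, horizons and cut loci are not revisited.

\subsection{Previous work}
The proof in \cite{CJS} is short on the page, but it rests on a good deal of
Lorentzian theory:
\begin{itemize}
\item For (A), it uses the Fermat principle, the connection of chronologically
related points by broken lightlike geodesics, and the existence of a lightlike
geodesic to each point of $J^+(p)\setminus I^+(p)$ \cite[Prop.~10.46]{ON}.
\item For (B), it uses that relatively compact diamonds are compact under
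strong causality \cite[Lemma~4.29]{BEE}, which is a limit curve argument, and
that globally hyperbolic spacetimes are causally simple. The Cauchy
hypersurface is then supplied by Geroch's theorem \cite{Ge}.
\item For (C), it uses the Fermat principle again, together with the criterion
which detects Cauchy hypersurfaces by lightlike geodesics
\cite[Prop.~5.14]{Pe}.
\end{itemize}
Causal continuity was known from \cite{JS}. The correspondence is surveyed in
\cite{JPS} and has been extended in \cite{CS,Ha,HJ}.

The work closest to ours is Matveev's \cite{Ma}. He proved
\cite[Th.~5.10]{CJS} for all Finsler metrics, without Lorentzian Geometry, by
smoothing the function $(D^+-D^-)/2$. We take this function from him. His paper
does not reprove (A)--(C), and it quotes \cite{CJS} for the link with Cauchy
hypersurfaces.

\subsection{The present argument}
We use none of the Lorentzian results listed above. Instead, we determine
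{\em all} the Cauchy hypersurfaces of $M$: they are the graphs of the
$1$-Lipschitz functions $u$ such that $D^+-u$ and $D^-+u$ are proper
(Prop.~\ref{graphs}). Item (C) is the case of constant $u$. Item (B) reduces to
the identity
\begin{equation}\label{sum}
(D^+-u)+(D^-+u)=D^++D^-,
\end{equation}
because the right-hand side is twice the symmetrized distance to the base
point, and Matveev's function makes the two summands equal. So (B) and (C)
come from one elementary statement, and the Cauchy hypersurface is given by a
formula. Item (A) is read directly from the cones.

\subsection{Plan of work}
Sections \ref{finsler} and \ref{causality} fix the definitions and list the
facts taken for granted. Section \ref{stationary} contains the whole proof of
the main theorem. Section \ref{randers} gives the application to Randers
metrics.

\section{Background on Finsler metrics}\label{finsler}

Let $(S,F)$ be a connected Finsler manifold. Curves are piecewise smooth, the
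length of a curve $c$ is $\ell(c)=\int F(\dot c)$, and $d(x,y)$ is the infimum
of the lengths of the curves from $x$ to $y$. A curve which attains it is
{\em minimizing}. The manifold is {\em convex} if each $x$ is joined to each
$y$ by a minimizing geodesic (a constant one if $x=y$).

We call a continuous function $\phi:S\to\R$ {\em proper} if all the sets
$\{\phi\le r\}$ are compact. Such a function is bounded below, so a sum of two
proper functions is proper. Fix $o\in S$ and put
\[
D^+(x)=d(o,x),\qquad D^-(x)=d(x,o),\qquad
d_s(x,y)=\tfrac12\big(d(x,y)+d(y,x)\big).
\]
By the triangle inequality for $d_s$, the {\em symmetrized closed balls}
$\bar B_s(x,r)=\{y:d_s(x,y)\le r\}$ are all compact iff $D^++D^-$ is proper.

We assume the following standard facts \cite[Ch.~5 and 6]{BCS}.
\begin{itemize}
\item[(F1)] The function $d$ is finite and continuous, satisfies the triangle
inequality and vanishes only on the diagonal. For $x\ne y$, the infimum
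$d(x,y)$ may be taken over curves with nowhere vanishing velocity.
\item[(F2)] Minimizing curves are geodesics, up to parametrization. For each
compact $K\subset S$ there is $\delta>0$ such that a minimizing geodesic from
$x$ to $y$ exists whenever $x\in K$ and $d(x,y)<\delta$.
\item[(F3)] (Hopf--Rinow.) $F$ is forward (resp.\ backward) complete, in the
metric or in the geodesic sense, iff $D^+$ (resp.\ $D^-$) is proper.
\end{itemize}
The last one serves only to translate the word ``complete''.

A function $u:S\to\R$ is {\em $1$-Lipschitz} if
\begin{equation}\label{lip}
u(y)-u(x)\le d(x,y)\qquad\text{for all }x,y\in S.
\end{equation}
Such functions are continuous. By the triangle inequality, $D^+$ and $-D^-$ are
$1$-Lipschitz, and hence so is their average
\begin{equation}\label{radar}
u_o=\tfrac12(D^+-D^-).
\end{equation}

\section{Background on Causality}\label{causality}

From Causality we need only definitions; see \cite{BEE,MS}. Timelike and causal
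curves are piecewise smooth and future-pointing. We write $p\ll q$ if there is a
timelike curve from $p$ to $q$, and $p\le q$ if there is a causal one or $p=q$.
As usual, $I^+(p)=\{q:p\ll q\}$ and $J^+(p)=\{q:p\le q\}$, and $I^-(p)$,
$J^-(p)$ are defined dually. A curve is {\em inextensible} if it has neither a
future nor a past endpoint. A spacetime is:
\begin{itemize}
\item {\em causal} if it has no closed causal curve;
\item {\em causally continuous} if it is distinguishing (each of the maps
$I^+$, $I^-$ is injective) and reflecting ($I^+(q)\subset I^+(p)$ iff
$I^-(p)\subset I^-(q)$);
\item {\em causally simple} if it is causal and all the sets $J^\pm(p)$ are
closed;
\item {\em globally hyperbolic} if it has a {\em Cauchy hypersurface}, that is,
a subset which every inextensible timelike curve meets exactly once.
\end{itemize}
The other common definition of global hyperbolicity asks for a causal spacetime
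with compact diamonds $J^+(p)\cap J^-(q)$. We do not assume that the two
definitions agree. For our spacetimes this is part of Th.~\ref{main}.

\section{Stationary spacetimes through the Fermat distance}\label{stationary}

In this section $M=\R\times S$ carries the metric \eqref{standard}, and $d$ is
the distance of \eqref{fermat}.

\subsection{Causal relations}
The metric factorizes as
\[
g\big((\tau,v),(\tau,v)\big)=-\beta\,\big(\tau-F(v)\big)\big(\tau+F(-v)\big).
\]
Thus, a nonzero vector $(\tau,v)$ is future-pointing causal iff $\tau\ge F(v)$,
and future-pointing timelike iff $\tau>F(v)$. In particular, $t$ increases
strictly along causal curves, and $M$ is causal.

The {\em time reversal} $(t,x)\mapsto(-t,x)$ replaces $\omega$ by $-\omega$ and
$d(x,y)$ by $d(y,x)$. It exchanges future with past and $D^+$ with $D^-$, and
it takes the graph of $u$ to that of $-u$.

The first part of the next lemma is well known
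(\cite[Prop.~4.2]{CJS}, \cite[Prop.~6.1]{FHS}).

\begin{lemma}\label{relations}
Let $p=(t,x)$ and $q=(s,y)$. Then:
\begin{itemize}
\item[(i)] $p\ll q$ iff $d(x,y)<s-t$;
\item[(ii)] $p\le q$ iff either $d(x,y)<s-t$, or $d(x,y)=s-t$ and there is a
minimizing geodesic from $x$ to $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Integrating $\tau\ge F(v)$, we see that a causal curve from $p$ to $q$ projects
onto a curve of length at most $s-t$, and of smaller length if it is timelike.
With (F2), this gives both ``only if'' parts. Conversely, let $c:[0,1]\to S$ go
from $x$ to $y$, be constant or have nowhere vanishing velocity, and have
length $L\le s-t$. The curve
\[
r\longmapsto\big(t+\ell(c|_{[0,r]})+r(s-t-L),\ c(r)\big)
\]
goes from $p$ to $q$. It is timelike if $L<s-t$ and causal if $0<L=s-t$. If
$0=L=s-t$, then $p=q$.
\end{proof}

\subsection{Cauchy graphs}
The lines $\R\times\{x\}$ are inextensible timelike curves. Therefore, every
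Cauchy hypersurface is the graph $S^u=\{(u(x),x):x\in S\}$ of some function $u$.

\begin{prop}\label{graphs}
The graph of $u:S\to\R$ is a Cauchy hypersurface if and only if $u$ is
$1$-Lipschitz and the functions $D^+-u$ and $D^-+u$ are proper.
\end{prop}

\begin{proof}
By Lemma \ref{relations}(i), if $w$ is $1$-Lipschitz, then
\begin{equation}\label{monotone}
t-w(x)\ \text{ increases strictly along timelike curves.}
\end{equation}

($\Leftarrow$) Let $\gamma(r)=(t(r),c(r))$ be an inextensible timelike curve.
By \eqref{monotone}, it meets $S^u$ at most once. Suppose that it misses $S^u$.
Up to time reversal, $t(r)<u(c(r))$ for all $r$. Fix $r_0$. By \eqref{monotone}
with $w=D^+$, for $r\ge r_0$ we have
\[
(D^+-u)(c(r))<D^+(c(r))-t(r)\le D^+(c(r_0))-t(r_0).
\]
Hence $c$ stays in a compact set for $r\ge r_0$. Then $t(r)<u(c(r))$ is bounded
above, and so it converges towards the future. Since
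$d(c(r),c(r'))\le t(r')-t(r)$ for $r<r'$, any two future accumulation points of
$c$ are at distance zero. Thus $c$ converges too, and $\gamma$ has a future
endpoint, a contradiction.

($\Rightarrow$) If \eqref{lip} failed, a timelike curve would join two points
of $S^u$. Prolonged by two vertical half-lines, it would be inextensible and
would meet $S^u$ twice. So $u$ is $1$-Lipschitz.

By time reversal, it remains to show that $D^+-u$ is proper. Suppose it is not.
Then $S$ is not compact, and the function
\[
b(x)=\limsup_{y\to\infty}\big(u(y)-d(x,y)\big),
\]
where $y\to\infty$ means that $y$ leaves every compact set, satisfies
$b(o)>-\infty$. The triangle inequality and \eqref{lip} give
$b(o)-d(x,o)\le b(x)\le u(x)$, so $b$ is finite. We claim that, for each compact
set $K$ and each interior point $x$ of $K$,
\begin{equation}\label{exit}
b(z)-b(x)\ge d(x,z)\qquad\text{for some }z\in\partial K.
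\end{equation}
Indeed, take $y_n\to\infty$ outside $K$ with $u(y_n)-d(x,y_n)\to b(x)$. A curve
from $x$ to $y_n$ of length less than $d(x,y_n)+1/n$ meets $\partial K$ at some
point $z_n$, and we may assume that $z_n\to z\in\partial K$. Then
\[
d(z,y_n)\le d(z,z_n)+d(z_n,y_n)<d(z,z_n)+d(x,y_n)-d(x,z_n)+1/n.
\]
Subtracting from $u(y_n)$ and letting $n\to\infty$, we get \eqref{exit}.

Now exhaust $S$ by compact sets $K_j\subset{\rm int}\,K_{j+1}$, with
$x_0=o\in{\rm int}\,K_1$. By \eqref{exit}, we can choose successively
$x_j\in\partial K_j$ with $b(x_j)-b(x_{j-1})\ge d(x_{j-1},x_j)$. The events
\[
p_j=\big(b(x_j)-2^{-j},\,x_j\big),\qquad j\ge0,
\]
lie strictly below $S^u$ and leave every compact set. Moreover,
$p_{j-1}\ll p_j$ by Lemma \ref{relations}(i). Join them by timelike curves and
add the vertical half-line below $p_0$. The result is an inextensible timelike
curve, and it stays below $S^u$ by \eqref{monotone}. This contradicts the
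Cauchy property.
\end{proof}

\begin{exe}
In Lorentz--Minkowski space, with $o=0$, we have $D^\pm(x)=|x|$. The graph of a
$1$-Lipschitz function $u$ is thus Cauchy exactly when $|x|-|u(x)|\to+\infty$
as $|x|\to\infty$.
\end{exe}

\begin{rem}
Prop.~\ref{graphs} is related to the classical compactness of the intersection
of a Cauchy hypersurface with $J^\pm(p)$, see \cite[\S6.6]{HE}. Functions of
Busemann type, such as $b$, describe past sets in the theory of the causal
boundary \cite{FHS}. The proof of \eqref{exit} imitates the first step of the
usual proof of the Hopf--Rinow theorem.
\end{rem}

\subsection{The causal ladder}

\begin{thm}[Caponio, Javaloyes and S\'anchez]\label{main}
Every standard stationary spacetime $M=\R\times S$ is causally continuous.
Moreover:
\begin{itemize}
\item[(a)] The following are equivalent: $M$ is causally simple; $J^+(p)$ is
closed for all $p$; $J^-(p)$ is closed for all $p$; $(S,F)$ is convex.
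\item[(b)] The following are equivalent:
\begin{itemize}
\item[(i)] $M$ has a Cauchy hypersurface;
\item[(ii)] the symmetrized closed balls of $(S,F)$ are compact;
\item[(iii)] the diamonds $J^+(p)\cap J^-(q)$ are compact.
\end{itemize}
In this case, the graph of \eqref{radar} is a Cauchy hypersurface and $(S,F)$
is convex.
\item[(c)] A slice $\{t_0\}\times S$ is a Cauchy hypersurface if and only if
$F$ is forward and backward complete.
\end{itemize}
\end{thm}

\begin{proof}
Write $p=(t,x)$ and $q=(s,y)$. By Lemma \ref{relations}(i),
\[
I^+(q)\subset I^+(p)\iff d(x,y)\le s-t\iff I^-(p)\subset I^-(q).
\]
Indeed, the inequality implies both inclusions by the triangle inequality. For
the converses, test the inclusions on $(s+\varepsilon,y)$ and
$(t-\varepsilon,x)$, respectively. So $M$ is reflecting. If $I^+(p)=I^+(q)$ or
$I^-(p)=I^-(q)$, then $d(x,y)\le s-t$ and $d(y,x)\le t-s$, which forces $p=q$.
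Hence $M$ is causally continuous.

(a) By Lemma \ref{relations}, the closure of $J^+(p)$ is
$\{(s,y):d(x,y)\le s-t\}$, and it equals $J^+(p)$ iff $x$ is joined to every $y$
by a minimizing geodesic. Likewise, $J^-(q)$ is closed iff every $x$ is joined
to $y$ by a minimizing geodesic. As $M$ is causal, (a) follows.

(c) Apply Prop.~\ref{graphs} to $u\equiv t_0$, and use (F3).

(b) (i) $\Leftrightarrow$ (ii). If $S^u$ is Cauchy, then $D^++D^-$ is proper by
Prop.~\ref{graphs} and \eqref{sum}. Conversely, if $D^++D^-$ is proper, then so
is
\[
D^+-u_o=D^-+u_o=\tfrac12(D^++D^-),
\]
and the graph of $u_o$ is Cauchy by Prop.~\ref{graphs}.

(iii) $\Rightarrow$ (ii). By Lemma \ref{relations}(i),
$\{0\}\times\bar B_s(x,r)$ is a closed subset of the diamond
$J^+(-2r-1,x)\cap J^-(2r+1,x)$.

(ii) $\Rightarrow$ (iii). Given $x,y$, the set
$E_L=\{z:d(x,z)+d(z,y)\le L\}$ is compact for each $L$, because it is closed
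and $2d_s(x,\cdot)\le L+d(y,x)$ on it. The diamond $J^+(p)\cap J^-(q)$ lies in
$[t,s]\times E_{s-t}$, so we only need it to be closed. By (a), it suffices to
check convexity.

Put $L=d(x,y)+1$ and take curves from $x$ to $y$ whose lengths are at most $L$
and tend to $d(x,y)$. They lie in $E_L$. Let $\delta$ be given by (F2) for
$E_L$, and cut each curve into $N>L/\delta$ arcs of equal length. Along a
subsequence, the division points converge to points $x=z_0,\dots,z_N=y$ of $E_L$
with $d(z_{i-1},z_i)\le d(x,y)/N<\delta$. Joining consecutive points by
minimizing geodesics, we obtain a curve from $x$ to $y$ of length at most
$d(x,y)$. By (F2), it is a minimizing geodesic.
\end{proof}

\begin{rem}
The observer $\R\times\{o\}$ can signal to the event $(t,x)$ at any time before
$t-D^+(x)$, and can receive its echo at any time after $t+D^-(x)$. The mean of
these two times is $t-u_o(x)$, the radar time of the event (see \cite{DG}).
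So $M$ is globally hyperbolic precisely when the hypersurfaces of radar
simultaneity of one stationary observer are Cauchy.
\end{rem}

\section{An application to Randers metrics}\label{randers}

A Randers metric is a Finsler metric $F=\sqrt{h}+\eta$, where $h$ is Riemannian
and $\eta$ is a $1$-form. The condition $|\eta|_h<1$ is equivalent to the
positivity of $F$ on nonzero vectors. If $f$ is smooth and $F-\df f$ is positive
on nonzero vectors, then $F-\df f$ is again a Randers metric. Lengths change
only by endpoint terms, so the pregeodesics are the same and the new distance
is
\begin{equation}\label{change}
d^f(x,y)=d(x,y)-f(y)+f(x).
\end{equation}

In \cite{CJS}, a complete metric of this form is obtained from the existence of
smooth spacelike Cauchy hypersurfaces \cite{BS}. The direct route below is
Matveev's \cite{Ma}, and we claim no new idea in this section. We only shorten
his smoothing step, by multiplying by a partition of unity before mollifying,
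as Meyers and Serrin did \cite{MeSe}.

\begin{lemma}\label{smooth}
If $u$ is $1$-Lipschitz, there is a smooth function $w$ with $|w-u|\le1$ and
$\df w\le2F$.
\end{lemma}

\begin{proof}
In coordinates, $u$ is locally Lipschitz, and $\df u\le F$ almost everywhere.
Take a locally finite cover by charts $U_i$, $i\ge1$, and a partition of unity
$\varphi_i$ with compact supports in the $U_i$. Almost everywhere,
\[
\df(\varphi_iu)\le G_i:=\varphi_iF+u\,\df\varphi_i .
\]
The function $G_i(x,v)$ is continuous, positively homogeneous in $v$, and
compactly supported in $x$. Let $w_i$ be the convolution of $\varphi_iu$, in the
chart $U_i$, with a nonnegative mollifier of small radius. Then $\df w_i(v)$ is
bounded above by the convolution of $G_i(\cdot,v)$. As the radius tends to zero,
the latter tends to $G_i(\cdot,v)$, uniformly in $x$ and in $|v|=1$. So, for a
small radius, $w_i$ has compact support in $U_i$ and
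\[
|w_i-\varphi_iu|\le2^{-i},\qquad \df w_i\le G_i+2^{-i}F.
\]
Since $\sum_iG_i=F$, the locally finite sum $w=\sum_iw_i$ is as required.
\end{proof}

\begin{cor}[{\cite[Th.~5.10]{CJS}}]\label{completion}
Let $F$ be a Randers metric on $S$. There is a smooth function $f$ such that
$F-\df f$ is a forward and backward complete Randers metric if and only if the
symmetrized closed balls of $F$ are compact.
\end{cor}

\begin{proof}
By (F3) and \eqref{change}, a Randers metric $F-\df f$ is forward and backward
complete iff $D^+-f$ and $D^-+f$ are proper. If so, $D^++D^-$ is proper by
\eqref{sum}. Conversely, assume that $D^++D^-$ is proper. Apply Lemma
\ref{smooth} to $u_o$ and put $f=w/4$. Then $F-\df f\ge F/2$, so $F-\df f$ is a
Randers metric. Moreover, $|f-u_o/4|\le1/4$ yields
\[
\min\{D^+-f,\ D^-+f\}\ \ge\ \tfrac18(D^++D^-)-\tfrac14,
\]
so both functions are proper.
\end{proof}

\begin{rem}
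When $F$ is the Fermat metric of $M$, the graph of this $f$ is spacelike,
because $\df f(v)<F(v)$ for all $v\neq0$. It is Cauchy by Prop.~\ref{graphs}.
Thus, for standard stationary spacetimes, the existence of a smooth spacelike
Cauchy hypersurface under global hyperbolicity is also recovered.
\end{rem}

\end{document}
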